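\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\ovt}{\mathbin{\overline\otimes}}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hh}{\mathcal H}
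\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\F}{\mathcal F_n}
\newcommand{\On}{\mathcal O_n}
\newcommand{\bh}{\Bb(\Hh)}

\begin{document}

\title[Extensions of arbitrary states]{Extensions of arbitrary states
from the fixed-point algebra of a circle action, and endomorphisms of $\bh$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fowler and Laca described the extensions to the Cuntz algebra $\On$ of a
pure essential state of the gauge-invariant subalgebra $\F$. We treat
arbitrary states, and arbitrary circle actions on separable unital
$C^*$-algebras. We parameterize the extensions of a state by sequences of
Schur parameters, and prove that exactly one of four things happens. No
extension is factorial; or all are factorial and quasi-equivalent; or the
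factorial ones form a circle of quasi-equivalence classes, permuted
transitively by the gauge group; or the pure extensions are generic, and
the state space of every separable unital nuclear $C^*$-algebra occurs
among the extensions as a closed face. An automorphism attached to the
state decides which case holds. This determines the states which have a
pure extension. It also shows that, in finite index, an ergodic
endomorphism of $\bh$ is determined by the associated representation of
$\F$ exactly when its tail algebra has a minimal projection.
\end{abstract}
\maketitle

\section*{Introduction.}

Let $\On$ be the Cuntz algebra generated by $n$ isometries $v_a$, where
$2\le n\le\infty$ \cite{cun}, and let $\F$ be the subalgebra fixed by the
gauge action $\gamma_\lambda(v_a)=\lambda v_a$. Our goal is to describe the
set $E(\rho)$ of states of $\On$ which extend a given state $\rho$ of $\F$,
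with no hypothesis on $\rho$, and to determine which representations these
extensions generate.

The question arises in the study of endomorphisms of $\bh$. A
representation $\pi$ of $\On$ defines an endomorphism
$\Ad\pi(x)=\sum_a\pi(v_a)x\pi(v_a)^*$, and is called \emph{essential} if
$\Ad\pi$ is unital, as it always is for finite $n$. In that case the
fixed-point algebra of $\Ad\pi$ is $\pi(\On)'$ and its tail algebra is
$\pi(\F)'$ \cite{laca1}. Thus $\rho$ governs the tail algebra, and pure
extensions of $\rho$ give ergodic endomorphisms.

The gauge-invariant extension was studied by Evans \cite{evans}, by Araki,
Carey and Evans \cite{ace}, and by Laca \cite{laca2}. The whole of $E(\rho)$
is known when $\rho$ is pure and essential. If $\rho$ is aperiodic under the
shift, its extension is unique \cite{laca2}. If it has period $p$, the main
theorem of Fowler and Laca \cite[Theorem~3.5]{fl} identifies $E(\rho)$ with
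the simplex of probability measures on the circle; the pure extensions then
form one orbit, on which the gauge group acts $p$-to-$1$. Pure product
states had been done by Fowler \cite{fowler}. Later work, such as
\cite{bjkw,kaw}, analyzes particular families of states of $\On$. We know of
no earlier description of $E(\rho)$ for general $\rho$, and no criterion for
it to contain a pure state.

Here we remove both hypotheses on $\rho$. The Cuntz relations turn out to
play no part, so we work with any circle action on a separable unital
$C^*$-algebra $B$, with fixed-point algebra $A$. To a state $\rho$ of $A$ we
attach a von Neumann algebra $N$, which has $\pi_\rho(A)'$ as a corner, and
an automorphism $\theta$ of $N$, which plays the part of the shift. Our main
result, Theorem~\ref{thm:main}, is the following alternative.
\begin{enumerate}
\item If $\theta$ is not ergodic on the centre of $N$, no extension is
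factorial. In the remaining cases $\theta$ is ergodic on the centre.
\item If the Connes--Takesaki module of $\theta$ is dissipative, all
extensions are factorial and quasi-equivalent.
\item If a nonzero power of $\theta$ is inner, the quasi-equivalence classes
of factorial extensions form a circle, on which the gauge group acts
transitively.
\item Otherwise the pure extensions are a dense $G_\delta$ in $E(\rho)$.
Moreover, for every separable unital nuclear $C^*$-algebra $D$, each nonempty
open subset of $E(\rho)$ contains a copy of the state space of $D$. This copy
is a closed face of the state space of $B$, and has the same intertwiners.
\end{enumerate}
Pure states fall under (2) and (3). Case (4) has no counterpart for pure
states, and for nuclear $B$ the class of algebras $D$ in it cannot be
enlarged.

Case (4) rests on finding unitaries $u\in N$ for which $\Ad u\circ\theta$ is
ergodic. Marrakchi and Vaes \cite{mv} did this for II$_1$ factors and asked
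about general automorphisms. Isono \cite{iso} treated state-preserving
automorphisms of III$_1$ factors, and all automorphisms of the injective one.
Our $N$ may have diffuse centre, and $\theta$ need not preserve a state, so a
different argument is needed. We do borrow from \cite{mv} the use of Baire
category, and the device of cutting into pieces which are then made disjoint
by scalars chosen outside a point spectrum. Lemma~\ref{lem:measure} is a
relative of Popa's local quantization \cite{popa} and of its $L^1$ form in
\cite{mar}. The construction of faces is in the spirit of Glimm's theorem
\cite{glimm}, and uses a theorem of Kirchberg \cite{kir}.

Section~\ref{sec:prelim} defines $N$ and $\theta$. In
Section~\ref{sec:reps} we construct a class of representations of $B$ which
accounts for every extension, and in Section~\ref{sec:irred} we show that in
case (4) most of them are irreducible.

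Section~\ref{sec:ext} contains the results on extensions.
Theorem~\ref{thm:param} parameterizes $E(\rho)$ for every $\rho$, by standard
dilation theory and the Schur algorithm, and Theorem~\ref{thm:main} is the
alternative above. Its corollaries decide when a pure extension exists, which
commutants occur in case (4), and when $E(\rho)$ is a simplex.

In Section~\ref{sec:endo} we show that, for finite $n$, the classification of
ergodic endomorphisms in \cite{fl} cannot be extended with the same
invariant. Section~\ref{sec:examples} gives examples. For instance, the trace
of $\mathcal F_2$ has no pure extension, whereas each Powers state has a
dense set of them.

\section{Preliminaries.}\label{sec:prelim}

Throughout, $B$ is a separable unital $C^*$-algebra with a continuous action
$\gamma$ of $\TT$. We put $B_k=\{b:\gamma_\lambda(b)=\lambda^kb\text{ for all
}\lambda\}$ and $A=B_0$, and write $\Phi:B\to A$ for the canonical
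expectation. We fix a state $\rho$ of $A$, and give the set $E(\rho)$ of its
extensions the weak$^*$ topology. The GNS representation of a state $\omega$
is $\pi_\omega$. The words factorial, disjoint, equivalent and
quasi-equivalent are applied to states through their GNS representations.

Let $(\sigma,\Kk,\xi)$ be the GNS triple of $\rho\circ\Phi$. Then
$\Kk=\bigoplus_k\Kk_k$, where $\Kk_k=\overline{\sigma(B_k)\xi}$. An operator
between graded Hilbert spaces has \emph{degree} $k$ if it raises the grading
by $k$. The grading induces a circle action on $\Mm=\sigma(B)'$, whose
spectral subspace $\Mm_k$ consists of the elements of degree $k$.

\begin{lemma}\label{lem:Mk}
Restriction to $\Kk_0$ is a bijection of $\Mm_k$ onto the operators
$\Kk_0\to\Kk_k$ which intertwine the actions of $A$. In particular
$\Mm_0\cong\pi_\rho(A)'$.
\end{lemma}

\begin{proof}
Restriction is injective since $\xi$ is separating for $\Mm$. If $x$ is such
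an intertwiner, then $x\xi$ is homogeneous, so
\[
\norm{\sigma(b)x\xi}^2=\ip{\sigma(\Phi(b^*b))x\xi}{x\xi}
\le\norm x^2\norm{\sigma(b)\xi}^2 .
\]
Hence $\sigma(b)\xi\mapsto\sigma(b)x\xi$ extends $x$ to an element of $\Mm_k$.
\end{proof}

\begin{example}
If $B=\On$ and $k\ge0$, then $B_k=\F v_1^k$. So $\Mm_k$ is the space of
intertwiners from $\rho$ to the shifted state $\rho(v_1^{*k}\,\cdot\,v_1^k)$.
\end{example}

\begin{notation}
Let $\Hh=\Kk\otimes\ell^2(\ZZ\times\NN)$, graded so that
$\Kk_k\otimes\delta_{(j,m)}\subset\Hh_{k+j}$. Put $\Pi=\sigma\otimes1$ and
$P=\Pi(B)'$, let $P_k$ be the set of elements of $P$ of degree $k$, and put
$N=P_0$. Let $S\in P_1$ be the shift
$\delta_{(j,m)}\mapsto\delta_{(j+1,m)}$, and put $\theta=\Ad S|_N$. We
identify $\Kk$ with $\Kk\otimes\delta_{(0,0)}$, and write $e\in N$ for the
projection onto it.
\end{notation}

The algebra $N$ is properly infinite with separable predual, $P_k=NS^k$, and
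$P$ is generated by $N$ and $S$. The projection $e$ has central support $1$
in $P$, and $ePe=\Mm$. We identify the centres $Z(P)$ and $Z(\Mm)$.

We call $\rho$ \emph{indecomposable} if $\theta$ is ergodic on $Z(N)$. Since
$Z(N)^\theta=Z(P)\cap N$, this means that $Z(\Mm)\cap\Mm_0=\CC1$. Factor
states are indecomposable by Lemma~\ref{lem:Mk}.

\begin{lemma}\label{lem:centre}
Suppose $\rho$ is indecomposable. If $\Mm$ is a factor, every nonzero power
of $\theta$ is properly outer. If not, there is an integer $p\ge1$ such that
$Z(\Mm)$ is generated by a unitary $c$ of degree $p$, and $\theta^p$ is inner.
\end{lemma}

\begin{proof}
The circle acts ergodically on $Z(\Mm)$. So its nonzero spectral subspaces
are spanned by single unitaries, whose degrees form a subgroup of $\ZZ$. If
$\Mm$ is not a factor this gives $c$, and $\theta^p=\Ad(S^pc^*)$.

Suppose $\theta^k$ is not properly outer for some $k\ge1$. The largest
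central projection on which it is inner is $\theta$-invariant, hence is $1$.
So there is a unitary $v\in P_k\cap N'$. The conjugates $S^jvS^{-j}$ lie in
$P_k\cap N'=Z(N)v$, so they commute with each other, and $S^k\in Nv$ commutes
with $v$. Thus $\prod_{j=0}^{k-1}S^jvS^{-j}$ is a central unitary of degree
$k^2$, and $\Mm$ is not a factor.
\end{proof}

Let $\tilde N$ be the continuous core of $N$, with its trace $\tau$ and dual
action $\kappa$. Thus $\tau\circ\kappa_s=e^{-s}\tau$ and $N=\tilde N^\kappa$.
Put $\Zz=Z(\tilde N)$. Every automorphism $\alpha$ of $N$ has a canonical
extension $\tilde\alpha$, which preserves $\tau$ and commutes with $\kappa$
\cite{ct,hs}. The \emph{Connes--Takesaki module} $T=\tilde\theta|_\Zz$ does not
change when $\theta$ is composed with an inner automorphism.

Recall that $T$ is \emph{dissipative} if $\sum_{k\in\ZZ}T^k(q)=1$ for some
projection $q\in\Zz$. It is \emph{conservative} if no nonzero projection has
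mutually orthogonal translates. The dissipative part in the Hopf
decomposition of $T$ is invariant under $T$ and $\kappa$, so it lies in
$Z(N)^\theta$. For indecomposable $\rho$, therefore, $T$ is either
dissipative or conservative. If it is dissipative, no nonzero power of
$\theta$ is inner. So the following three cases are exclusive and exhaustive.

\begin{definition}\label{def:types}
An indecomposable state $\rho$ is \emph{transient} if $T$ is dissipative. It
is \emph{circular of order $p$} if $\Mm$ is not a factor and $p$ is as in
Lemma~\ref{lem:centre}. It is \emph{recurrent} if $\Mm$ is a factor and $T$ is
conservative.
\end{definition}

Suppose $\rho$ is pure. Then $\Mm_0=\CC1$, so either $\Mm=\CC1$ or $\Mm$ is
generated by one homogeneous unitary. In the first case the projections
$\theta^k(e)$ have mutually orthogonal central supports in $N$, and $\rho$ is
transient. In the second $\rho$ is circular, and for an essential state of
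$\F$ its order is the period used in \cite{fl}.

We shall need two theorems about the core. For $\phi\in N_*^+$ let $h_\phi$ be
the density of the dual weight with respect to $\tau$, and define
$\hat\phi\in\Zz_*^+$ by $\hat\phi(z)=\tau(z1_{(1,\infty)}(h_\phi))$. Then
$\hat\phi(1)=\phi(1)$ and $(\phi\circ\alpha)^\wedge=\hat\phi\circ\tilde\alpha$.
The core of $N\ovt\Bb(\ell^2)$ also has centre $\Zz$, and a diagonal
functional $\bigoplus_k\phi_k$ on $N\ovt\Bb(\ell^2)$ has transform
$\sum_k\hat\phi_k$.

\begin{enumerate}
\item[(HS)] \cite[Main Theorem]{hs} In any von Neumann algebra,
$\inf_u\norm{\phi\circ\Ad u-\psi}=\norm{\hat\phi-\hat\psi}$, the infimum being
over the unitary group. If the algebra is properly infinite with no type I
summand, the functionals $\hat\phi$ are exactly the $\chi\in\Zz_*^+$ with
$\chi\circ\kappa_s\ge e^{-s}\chi$ for all $s\ge0$.
\item[(CT)] \cite[Theorem~III.5.1]{ct} If a flow $\kappa$ on a von Neumann
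algebra scales a faithful normal semifinite trace by $e^{-s}$, then every
continuous unitary $\kappa$-cocycle has the form $w\kappa_s(w^*)$ for a
unitary $w$.
\end{enumerate}

\section{A class of representations of $B$.}\label{sec:reps}

Let $\Uu$ be the set of unitaries in $P_1$. The weak and strong operator
topologies agree on $\Uu$ and make it a Polish space. For $U,V\in\Uu$ put
\[
I(U,V)=\{x\in N:xU=Vx\},\qquad N^U=I(U,U),\qquad
e_U=\bigvee_{k\in\ZZ}U^keU^{-k}.
\]
We write $\Sigma$ for the bilateral shift on $\ell^2(\ZZ)$.

\begin{prop}\label{prop:reps}
Let $U,V\in\Uu$.

\textup{(1)} There is a representation $\pi_U$ of $B$ on $\Hh_0$ such that
$\pi_U(b)=U^{-k}\Pi(b)|_{\Hh_0}$ for $b\in B_k$. Moreover
$\pi_U\circ\gamma_\lambda=\pi_{\bar\lambda U}$, and $\Pi$ is unitarily
equivalent to $\int_\TT^\oplus\pi_U\circ\gamma_\lambda\,d\lambda$.

\textup{(2)} Restriction to $\Hh_0$ is a bijection of $I(U,V)$ onto the
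intertwiners from $\pi_U$ to $\pi_V$.

\textup{(3)} The state $\omega_U=\ip{\pi_U(\cdot)\xi}\xi$ extends $\rho$. Its
GNS representation is the restriction of $\pi_U$ to $e_U\Hh_0$.
\end{prop}

\begin{proof}
(1) Identify $\Hh_0\otimes\ell^2(\ZZ)$ with $\Hh$ by
$\eta\otimes\delta_j\mapsto U^j\eta$. For $b\in B_k$ the operator $\Pi(b)$
becomes $\pi_U(b)\otimes\Sigma^k$. Hence
$\Pi(B)\subset\Bb(\Hh_0)\otimes C^*(\Sigma)$, and evaluation at $\Sigma=1$
gives the representation $\pi_U$. The Fourier transform gives the direct
integral.

(2) An element of $I(U,V)$ restricts to an intertwiner $x_0$, and equals
$V^jx_0U^{-j}$ on $\Hh_j$. Conversely, given an intertwiner $x_0$, this
formula defines an operator $x$ of degree $0$ with $xU=Vx$. For $b\in B_k$ and
$\eta\in\Hh_0$,
\[
x\Pi(b)U^j\eta=V^{j+k}x_0\pi_U(b)\eta=V^{j+k}\pi_V(b)x_0\eta=\Pi(b)xU^j\eta ,
\]
so $x\in N$.

(3) Clearly $\omega_U$ extends $\rho$. By (2), the cyclic subspace of $\xi$
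corresponds to the smallest projection of $N^U$ which fixes $\xi$. A
projection in $N$ fixes $\xi$ exactly when it majorizes $e$.
\end{proof}

\begin{prop}\label{prop:onto}
The map $U\mapsto\omega_U$ is a continuous surjection of $\Uu$ onto $E(\rho)$.
\end{prop}

\begin{proof}
Continuity is clear on each $B_k$, and so on $B$. Let $\omega\in E(\rho)$ have
GNS triple $(\pi_\omega,H_\omega,\xi_\omega)$. Grade
$\Ll=H_\omega\otimes\ell^2(\ZZ)$ by the second factor. Represent $B$ on $\Ll$
by $b\mapsto\pi_\omega(b)\otimes\Sigma^k$ for $b\in B_k$; this is the Fourier
transform of $\int^\oplus\pi_\omega\circ\gamma_\lambda\,d\lambda$. Each vector
$\xi_\omega\otimes\delta_j$ implements $\rho\circ\Phi$. So there are isometric
intertwiners $\iota_j:\Kk\to\Ll$ of degree $j$ with
$\iota_j\xi=\xi_\omega\otimes\delta_j$, and their ranges span a dense subspace.

The map $\eta\otimes\delta_{(j,0)}\mapsto2^{-\abs j}\iota_j\eta$, extended by
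zero, is an intertwiner $\Hh\to\Ll$ of degree $0$ with dense range. By polar
decomposition, $\Ll$ embeds in $\Hh$ as a graded representation. Since $\Hh$
is isomorphic to its own infinite multiple, it absorbs all its graded
subrepresentations. Therefore
\[
(\Ll\ominus\iota_0\Kk)\oplus\Hh\cong\Hh\cong\Hh\ominus\Kk .
\]
We obtain a unitary intertwiner $\Ll\oplus\Hh\to\Hh$ of degree $0$ which takes
$\xi_\omega\otimes\delta_0$ to $\xi$. It carries $(1\otimes\Sigma)\oplus S$ to
an element $U\in\Uu$ with $\omega_U=\omega$.
\end{proof}

\section{Irreducible representations over a recurrent state.}\label{sec:irred}

In this section $\rho$ is recurrent. We shall show that $\pi_U$ is irreducible
for generic $U$. The following form of Baire's theorem is used twice: if
$F\ge0$ is upper semicontinuous on $\Uu$ and has infimum $0$ on every nonempty
open set, then $\{F=0\}$ is a dense $G_\delta$.

For a separable Hilbert space $\Ll$ we grade $\Hh\otimes\Ll$ by the first
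factor. An operator between such spaces is \emph{over $N$} if its matrix
entries lie in $N$. There are unitaries $\Hh\to\Hh\otimes\Ll$ over $N$, because
$N$ is properly infinite. We write $U$ also for $U\otimes1$.

All our perturbations of an element $U\in\Uu$ come from a tower. Its data are
an integer $L\ge2$, a unitary $W\in P\ovt\Bb(\Ll)$ of degree $L$, and an
isometry $a:\Hh\to\Hh\otimes\Ll$ over $N$. Define a unitary $V$ of degree $1$ on
$(\Hh\otimes\Ll)^L$, and an isometry $w:\Hh\to(\Hh\otimes\Ll)^L$ over $N$, by
\begin{align*}
V(\eta_0,\dots,\eta_{L-1})&=(WU^{1-L}\eta_{L-1},U\eta_0,\dots,U\eta_{L-2}),\\
w\eta&=L^{-1/2}(U^iaU^{-i}\eta)_{i=0}^{L-1}.
\end{align*}
Conjugation by $\diag(1,U,\dots,U^{L-1})$ turns $V$ into
\begin{equation}\label{eq:companion}
(\eta_0,\dots,\eta_{L-1})\mapsto(W\eta_{L-1},\eta_0,\dots,\eta_{L-2}),
\end{equation}
whose $L$th power is $W\oplus\dots\oplus W$. It turns an operator $x=(x_{ij})$
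over $N$ into $(y_{ij})$, where $y_{ij}=U^{-i}x_{ij}U^j$ has degree $j-i$. In
this notation
\begin{equation}\label{eq:compress}
w^*xw=\frac1L\sum_{i,j}U^ia^*y_{ij}aU^{-j}.
\end{equation}

\begin{lemma}\label{lem:tower}
Let $O$ be a neighbourhood of $U$ in $\Uu$. For all large $L$, and every choice
of $\Ll$, $W$ and $a$, there are unitaries $w_j$ over $N$ such that $w_j\to w$
strongly and $w_j^*Vw_j\in O$. For each $\chi\in N_*$ we then have
$\chi(w_j^*xw_j)\to\chi(w^*xw)$, uniformly over contractions $x$ over $N$.
\end{lemma}

\begin{proof}
Choose projections $p_j\uparrow1$ in $N$ with $1-p_j\sim1$. The projection
$1-wp_jw^*$ majorizes $w(1-p_j)w^*$, so it is equivalent over $N$ to $1-p_j$.
Hence $wp_j$ extends to a unitary $w_j$ over $N$. Then $w_j\to w$ strongly,
which gives the last assertion, and $w_j^*Vw_j\to w^*Vw$ weakly.

Now $w^*Vw$ is the sum of $(1-1/L)U$ and an operator of norm at most $1/L$, so
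$\norm{w^*Vw-U}\le2/L$. Also $O$ contains the intersection of $\Uu$ with a
weakly open neighbourhood of $U$ in $P$. If $L$ is large that neighbourhood
contains $w^*Vw$, and so it contains $w_j^*Vw_j$ for large $j$.
\end{proof}

Call a positive operator $h$ over $N$ \emph{wandering} for a unitary $V$ if
$\sum_{k\in\ZZ}V^khV^{-k}\le1$. The next lemma is the only place where we use
that $T$ is conservative.

\begin{lemma}\label{lem:conservative}
Some $U_0\in\Uu$ has no nonzero wandering operator.
\end{lemma}

\begin{proof}
The type I part of $N$ is $\theta$-invariant, so it is $0$ or $N$. If $N$ is of
type I, then $N=Z(N)\ovt\Bb(\ell^2)$, and we can choose $U_0$ with
$\Ad U_0=\theta|_{Z(N)}\otimes\mathrm{id}$. The automorphism $\theta|_{Z(N)}$ is
a restriction of $T$, hence conservative. Apply the recurrence theorem to the
diagonal entries of a wandering operator: they all vanish.

Now suppose $N$ has no type I summand. Fix a faithful normal state $\varphi$
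and put
\[
F(U)=\sup\{\varphi(h):h\in N_+\text{ is wandering for }U\}.
\]
If $U_j\to U$ and $h_j$ is wandering for $U_j$, then every weak limit point of
$(h_j)$ is wandering for $U$. So $F$ is upper semicontinuous. It suffices to
show that $F$ has infimum $0$ on each neighbourhood $O$ of each $U$.

Fix $L$ as in Lemma~\ref{lem:tower}, and then $\varepsilon>0$. Put
$\psi=\sum_{i<L}\varphi\circ\Ad U^i$. Define a positive contraction $R$ of
$\Zz_*$ by
\[
R\mu=\int_0^\infty e^{-s}\mu\circ\kappa_{-s}\,ds .
\]
It commutes with composition by $T$. For $\mu\ge0$ and $s\ge0$ we have
$R\mu\circ\kappa_s\ge e^{-s}R\mu$, so by (HS) $R\mu$ is the transform of an
element of $N_*^+$. Again by (HS), the functional
$\nu=s^{-1}(e^s\hat\psi\circ\kappa_s-\hat\psi)$ is positive for $s>0$, and
$R\nu=s^{-1}\int_0^se^u\hat\psi\circ\kappa_u\,du$. Fix $s$ so small that
$\norm{R\nu-\hat\psi}<\varepsilon$.

Choose a faithful $\mu\in\Zz_*^+$ with $\mu(1)=\varepsilon$, and put
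$\mu_m=\sum_{k=1}^m\mu\circ T^{-kL}$. Since $T$ is conservative, so is $T^{-L}$,
and by Hopf's theorem the densities $d\mu_m/d\mu$ increase to $\infty$ almost
everywhere \cite[Chapter~1]{aar}. Fix $m$ with
$\norm{(\nu-\mu_m)_+}<\varepsilon$. Choose $\phi,\psi'\in N_*^+$ with
$\hat\phi=R\mu$ and $\hat\psi'=R((\mu_m-\nu)_+)$. Note that
$\phi(1)=\varepsilon$.

Take $\Ll=\ell^2(\ZZ)$ and $W=U^L\otimes\Sigma$. For $y\in N\ovt\Bb(\Ll)$ with
diagonal entries $y^{(k)}$, put
\[
\Omega(y)=\sum_{k=1}^m\phi(U^{-kL}y^{(k)}U^{kL})
=\sum_{k=1}^m\phi\bigl((W^{-k}yW^k)^{(0)}\bigr).
\]
Then $\Omega(y)\le\varepsilon$ whenever $y$ is wandering for $W$. Also
$\hat\Omega=R\mu_m$, so
\[
\norm{\hat\psi+\hat\psi'-\hat\Omega}
=\norm{\hat\psi-R\nu+R((\nu-\mu_m)_+)}<2\varepsilon .
\]
Place $\psi$ and $\psi'$ in the diagonal positions $0$ and $1$. By (HS) there
is a unitary $u\in N\ovt\Bb(\Ll)$ with
$\norm{(\psi\oplus\psi')(u^*\,\cdot\,u)-\Omega}<2\varepsilon$. Define
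$a\eta=u(\eta\otimes\delta_0)$. Then $\psi(a^*ya)\le3\varepsilon$ for every $y$
which is wandering for $W$.

Form the tower, and let $x$ be wandering for $V$. By \eqref{eq:companion} each
$y_{ii}$ is wandering for $W$. Since $x\le L\diag(x_{ii})$, equation
\eqref{eq:compress} gives
\[
\varphi(w^*xw)\le\sum_i\varphi(U^ia^*y_{ii}aU^{-i})
\le\sum_i\psi(a^*y_{ii}a)\le3L\varepsilon .
\]
By Lemma~\ref{lem:tower}, $\inf_OF\le3L\varepsilon$. As $\varepsilon$ was chosen
after $L$, we are done.
\end{proof}

\begin{lemma}\label{lem:disjoint}
For all $L,M\ge1$ there are unitaries $W_1,\dots,W_M\in P_L$ such that no
nonzero homogeneous $y\in P$ satisfies $yW_m=W_lY$ with $Y=y$ and $m\ne l$.
\end{lemma}

\begin{proof}
Take $U_0$ from Lemma~\ref{lem:conservative}, put $\alpha=\Ad U_0|_N$, and let
$\Lambda\subset\TT$ be the set of eigenvalues of $\alpha$. We claim that
$\Lambda$ is Lebesgue null. As $\chi$ runs through a countable dense subset of
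$N_*$, the compact metrizable sets
\[
\{(\lambda,x)\in\TT\times N:\norm x\le1,\ \alpha(x)=\lambda x,\
\operatorname{Re}\chi(x)\ge1\}
\]
have projections to $\TT$ whose union is $\Lambda$. Suppose one projection $K$
has positive measure. Choose a Borel section $\lambda\mapsto x_\lambda$ over
$K$, and put $x=\int_Kx_\lambda\,d\lambda\ne0$. Then
$\alpha^k(x)\eta=\int_K\lambda^kx_\lambda\eta\,d\lambda$ for $\eta\in\Hh$, so
$\sum_k\norm{\alpha^k(x)\eta}^2\le\norm\eta^2$ by Parseval's identity. Thus
$x^*x$ is wandering for $U_0$, a contradiction.

Choose $\lambda_1,\dots,\lambda_M\in\TT$ so that no ratio $\lambda_m/\lambda_l$
with $m\ne l$ lies in the null set $\{\lambda^L:\lambda\in\Lambda\}$. Put
$W_m=\lambda_mU_0^L$. If $y\in P_k$ and $yW_m=W_ly$, then $x=yU_0^{-k}\in N$
satisfies $\alpha^L(x)=(\lambda_m/\lambda_l)x$. So $x$ is a sum of eigenvectors
of $\alpha$ whose eigenvalues are $L$th roots of $\lambda_m/\lambda_l$. For
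$m\ne l$ this forces $x=0$.
\end{proof}

By a \emph{partition} we mean a finite family $(a_m)$ in $N$ with
$\sum a_m^*a_m=1$. For a normal functional $\chi$ on $P_k$ put
\[
\abs\chi_{\mathrm p}=\inf_{(a_m)}\sum_m\norm{\chi(a_m^*\,\cdot\,a_m)} ,
\]
the infimum being over partitions. If the $y_m$ are contractions, so is
$\sum a_m^*y_ma_m$. Hence each of the sums is at most $\norm\chi$, and
$\chi\mapsto\abs\chi_{\mathrm p}$ is $1$-Lipschitz.

\begin{lemma}\label{lem:measure}
If $k\ne0$, then $\abs\chi_{\mathrm p}=0$. If $k=0$ and $\chi$ is hermitian,
then $\abs\chi_{\mathrm p}\le\norm{\chi|_{Z(N)}}$.
\end{lemma}

\begin{proof}
We use the standard bimodule $L^2(N)$. For $\zeta\in L^2(N)$ put
$\ell_\zeta(x)=\ip{x\zeta}\zeta$ and $r_\zeta(x)=\ip{\zeta x}\zeta$. We begin
with an observation.

\medskip
\noindent{\sc Claim:} If $\phi\in N_*^+$ and
$\norm{\phi-\sum_{m=1}^Mr_{\zeta_m}}\le\delta^2$, then there is a partition
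$(a_m)_{m=0}^M$ with $\sum_m\norm{a_m\phi^{1/2}-\zeta_m}^2\le\delta^2$, where
$\zeta_0=0$.

\medskip
Indeed, put $\phi_1=\sum r_{\zeta_m}$. The map
$\phi_1^{1/2}x\mapsto(\zeta_mx)_m$ is isometric and right $N$-linear. So it is
given by a column $(a_m)_{m=1}^M$ over $N$, where $\sum a_m^*a_m$ is the support
of $\phi_1$. Let $a_0$ be the complementary projection. The claim follows from
the Powers--St{\o}rmer inequality
$\norm{\phi^{1/2}-\phi_1^{1/2}}^2\le\norm{\phi-\phi_1}$.

Suppose $k\ne0$. Write $\beta$ for $\theta^k$, and also for its canonical
implementation on $L^2(N)$. Fix a faithful normal state $\varphi$. The
functionals
\[
\chi(xS^k)=\ip{x\beta(\varphi^{1/2})y}{\varphi^{1/2}},\qquad y\in N,
\]
separate the points of $P_k$, so they are norm dense and we may assume that
$\chi$ is one of them. Then
\[
\chi(a^*xS^ka)=\ip{x\beta(a\varphi^{1/2})y}{a\varphi^{1/2}},\qquad a\in N.
\]
Let $\delta>0$, and call a projection $q$ \emph{small} if
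$\norm{\beta(q)yq}\le\delta$. Connes proved that if $\alpha$ is properly outer,
then each nonzero projection majorizes nonzero projections $q$ with
$\norm{q\alpha(q)}$ arbitrarily small \cite[Theorem~1.2.1]{con}. Write $y$ as a
linear combination of four unitaries $u$, and apply this successively to the
automorphisms $\Ad u^*\circ\beta$, which are properly outer by
Lemma~\ref{lem:centre}. We see that each nonzero projection majorizes a nonzero
small one.

In particular this holds for the spectral projections of any self-adjoint
element. By the Hahn--Banach theorem, the convex combinations of normal states
with small support are therefore norm dense in the normal states. So there are
vectors $\zeta_m=\zeta_mq_m$, with $q_m$ small, such that
$\sum\norm{\zeta_m}^2=1$ and $\norm{\varphi-\sum r_{\zeta_m}}\le\delta^2$. For
contractions $x$ we have
$\abs{\ip{x\beta(\zeta_m)y}{\zeta_m}}\le\delta\norm{\zeta_m}^2$. The Claim and the
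Cauchy--Schwarz inequality now give
$\abs\chi_{\mathrm p}\le\delta+2\delta\norm y$.

Suppose $k=0$ and $\chi$ is hermitian. Let $E_Z$ be a normal conditional
expectation onto $Z(N)$. Subtracting $\chi\circ E_Z$, which has norm
$\norm{\chi|_{Z(N)}}$, we may assume that $\chi$ vanishes on $Z(N)$. Write
$\chi=\phi-\psi$, where $\phi$ and $\psi$ are positive and are supported by
complementary projections $f$ and $1-f$.

We show that $(\phi,\psi)$ lies in the closed convex cone generated by the pairs
$(r_\zeta,\ell_\zeta)$. Let $x,y\in N$ be self-adjoint, with
$\ip{\zeta x+y\zeta}\zeta\ge0$ for all $\zeta$. We must check that
$\phi(x)+\psi(y)\ge0$. Let $z$ be the largest self-adjoint central element with
$z\le y$. For $\delta>0$ the projection $q=1_{[0,\delta]}(y-z)$ has central
support $1$, by maximality of $z$. If $q'=1_{(-\infty,-2\delta]}(x+z)$ were
nonzero, there would be a unit vector $\zeta=q\zeta q'$, and it would satisfy
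$\ip{\zeta x+y\zeta}\zeta\le-\delta$. Hence $x\ge-z$, and
$\phi(x)+\psi(y)\ge-\chi(z)=0$.

So there are finitely many $\zeta_m$ with $\sum r_{\zeta_m}$ and
$\sum\ell_{\zeta_m}$ as close as we like to $\phi$ and $\psi$. Apply the Claim to
$\phi$ and the vectors $\zeta_m$. Apply it also to $\psi$ and the vectors
$\ell_{\zeta_m}^{1/2}$, whose left and right functionals both equal
$\ell_{\zeta_m}$. We obtain partitions $(b_m)$ and $(c_m)$ for which
\[
\sum_m\norm{\phi(b_m^*\,\cdot\,b_m)-\psi(c_m^*\,\cdot\,c_m)}
\]
is as small as we like. The elements $a_m^\pm=2^{-1/2}(b_mf\pm c_m(1-f))$ form a
partition, and
\[
\chi\bigl((a_m^\pm)^*\,\cdot\,a_m^\pm\bigr)
=\tfrac12\bigl(\phi(b_m^*\,\cdot\,b_m)-\psi(c_m^*\,\cdot\,c_m)\bigr).
\]
Thus $\abs\chi_{\mathrm p}=0$.
\end{proof}

\begin{prop}\label{prop:generic}
If $\rho$ is recurrent, the $U\in\Uu$ for which $\pi_U$ is irreducible form a
dense $G_\delta$.
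\end{prop}

\begin{proof}
Let $\chi\in N_*$ be hermitian with $\chi(1)=0$, and put
$F(U)=\norm{\chi|_{N^U}}$. If $U_j\to U$, then weak limit points of contractions
$x_j\in N^{U_j}$ lie in $N^U$, so $F$ is upper semicontinuous. We show that $F$
has infimum $0$ on each neighbourhood $O$ of each $U$. Intersecting the sets
$\{F=0\}$ over a countable dense set of such $\chi$ then gives exactly the $U$
with $N^U=\CC1$.

Let $\varepsilon>0$. For $\abs k<L$ define a functional on $P_k$ by
\[
\chi_k(y)=\frac1L\sum_{\substack{0\le i,j<L\\ j-i=k}}\chi(U^iyU^{-j}).
\]
On $Z(N)$ we have $\chi_0=\frac1L\sum_{i<L}\chi\circ\theta^i$. As $\theta$ is
ergodic on $Z(N)$, the Hahn--Banach theorem shows that $\chi|_{Z(N)}$ is a norm
limit of functionals $\phi-\phi\circ\theta$. So we can fix $L$ as in
Lemma~\ref{lem:tower} with $\norm{\chi_0|_{Z(N)}}<\varepsilon$.

By Lemma~\ref{lem:measure} there is a partition with
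$\sum_m\norm{\chi_0(a_m^*\,\cdot\,a_m)}<\varepsilon$. A partition may be refined
to $(b_{ml}a_m)_{m,l}$, where $(b_{ml})_l$ is any partition depending on $m$, and
this increases none of the sums $\sum_m\norm{\chi_k(a_m^*\,\cdot\,a_m)}$. Refining
once for each $k\ne0$ and using Lemma~\ref{lem:measure} again, we find a
partition $(a_m)_{m=1}^M$ with
\[
\sum_{\abs k<L}\sum_m\norm{\chi_k(a_m^*\,\cdot\,a_m)}<2\varepsilon .
\]

Form the tower with $\Ll=\CC^M$, with $a$ the column $(a_m)$, and with
$W=\diag(W_1,\dots,W_M)$ from Lemma~\ref{lem:disjoint}. Let $x$ be a contraction
over $N$ which commutes with $V$. By \eqref{eq:companion}, the entry $y_{ij}$
depends only on $k=j-i$, and it commutes with $W$. By the choice of $W$ it is a
diagonal matrix, whose entries are contractions $y_{k,m}\in P_k$. Now
\eqref{eq:compress} gives
\[
\abs{\chi(w^*xw)}=\Bigl|\sum_{k,m}\chi_k(a_m^*y_{k,m}a_m)\Bigr|<2\varepsilon .
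\]
By Lemma~\ref{lem:tower}, $\inf_OF\le2\varepsilon$.
\end{proof}

\section{Extensions of arbitrary states.}\label{sec:ext}

A sequence $(t_k)_{k\in\ZZ}$ of operators on $\Kk$ is \emph{positive definite} if
$\sum_{i,j}\ip{t_{i-j}\eta_j}{\eta_i}\ge0$ for all finitely supported families
$(\eta_j)$. For a contraction $a$ between Hilbert spaces put
$D_a=(1-a^*a)^{1/2}$; the closure of its range is the \emph{defect space} of $a$.
A \emph{choice sequence} on $\Kk$ consists of a contraction $a_1$ on $\Kk$ and,
for each $k\ge1$, a contraction $a_{k+1}$ from the defect space of $a_k$ to that
of $a_k^*$. We extend each $a_k$ by zero to $\Kk$.

The operator Schur algorithm is a bijection between positive definite sequences
with $t_0=1$ and choice sequences; see \cite{bc} or \cite[\S1]{arl}. One puts
$G(z)=1+2\sum_{k\ge1}t_kz^k$ and $f_1(z)=z^{-1}(G(z)-1)(G(z)+1)^{-1}$. Then
$a_k=f_k(0)$, where the contractive analytic functions $f_k$ on the disc, with
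values operators between the defect spaces, are determined by
\begin{equation}\label{eq:schur}
f_k(z)=a_k+zD_{a_k^*}f_{k+1}(z)\bigl(1+za_k^*f_{k+1}(z)\bigr)^{-1}D_{a_k}.
\end{equation}

\begin{theorem}\label{thm:param}
Let $\rho$ be any state of $A$.

\textup{(1)} The formula
\begin{equation}\label{eq:param}
\omega(b)=\ip{\sigma(b)\xi}{t_k\xi},\qquad b\in B_k,
\end{equation}
gives an affine homeomorphism between $E(\rho)$ and the set of positive definite
sequences with $t_0=1$ and $t_k\in\Mm_k$, in the topology of termwise weak
convergence.

\textup{(2)} The Schur algorithm gives a bijection of $E(\rho)$ onto the choice
sequences with $a_k\in\Mm_k$ for all $k$. In particular, $\rho$ has a unique
extension if and only if $\Mm_k=0$ for all $k\ge1$.

\textup{(3)} Every such sequence has the form $t_k=eU^ke$ with $U\in\Uu$, and then
$\omega=\omega_U$. The intertwiners between the GNS representations of $\omega_U$
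and $\omega_V$ are the restrictions of the elements of $e_VI(U,V)e_U$.
\end{theorem}

\begin{proof}
The state $\omega_U$ satisfies \eqref{eq:param} with the positive definite
sequence $t_k=eU^ke$. By Proposition~\ref{prop:onto}, every extension arises in
this way. The state determines $t_k\xi\in\Kk_k$, and hence $t_k$.

Conversely, given $(t_k)$, the operator $x_L=\frac1L\sum_{0\le i,j<L}t_{i-j}$ is a
positive element of $\Mm$. So $b\mapsto\ip{\sigma(b)\xi}{x_L\xi}$ is a state. On
$B_k$ it is $(1-\abs k/L)_+$ times the right side of \eqref{eq:param}. These
states converge to an extension satisfying \eqref{eq:param}. We thus have a
continuous affine bijection from a compact set onto $E(\rho)$. This proves (1),
and (3) follows from Proposition~\ref{prop:reps}.

Let $u$ be a unitary on $\Kk$ and let $\lambda\in\TT$. By \eqref{eq:schur},
replacing $t_k$ by $\lambda^kut_ku^*$ replaces $f_k(z)$ by
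$\lambda^kuf_k(\lambda z)u^*$, and so replaces $a_k$ by $\lambda^kua_ku^*$. The
conditions $t_k\in\Mm_k$ say that $(t_k)$ is fixed by certain operations of this
kind. These are the ones with $\lambda=1$ and $u\in\sigma(B)$, and the ones with
$u=\bar\lambda^j$ on $\Kk_j$. The same holds for $(a_k)$, so the Schur algorithm
restricts to the bijection in (2). Finally, any contraction in $\Mm_k$ is the
only nonzero term of a choice sequence, unless it is itself zero.
\end{proof}

We come to the main theorem. By Definition~\ref{def:types}, every state of $A$
satisfies exactly one of its four hypotheses.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a circle action on a separable unital $C^*$-algebra $B$, and let
$\rho$ be a state of the fixed-point algebra $A$.

\textup{(1)} If $\rho$ is not indecomposable, no extension of $\rho$ is factorial.

\textup{(2)} If $\rho$ is transient, every extension is factorial and
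quasi-equivalent to $\rho\circ\Phi$.

\textup{(3)} If $\rho$ is circular of order $p$, there is a continuous affine
surjection $\omega\mapsto\mu_\omega$ of $E(\rho)$ onto the probability measures on
$\TT$, such that $\mu_{\omega\circ\gamma_\lambda}$ is the translate of $\mu_\omega$
by $\lambda^p$. Extensions with mutually singular measures are disjoint. An
extension is factorial if and only if its measure is a point mass, and two
factorial extensions are quasi-equivalent if and only if their measures are
equal. If $\rho$ is pure, the map is bijective.

\textup{(4)} If $\rho$ is recurrent, the pure extensions form a dense $G_\delta$
in $E(\rho)$. Further, let $D$ be a separable unital nuclear $C^*$-algebra and let
$O\subset E(\rho)$ be nonempty and open. Then there is a unital completely
positive map $\Psi:B\to D$ such that:

\quad\textup{(a)} $\phi\mapsto\phi\circ\Psi$ is an affine homeomorphism of the
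state space of $D$ onto a closed face of the state space of $B$, and this face is
contained in $O$;

\quad\textup{(b)} for all states $\phi,\phi'$ of $D$, the intertwiners from
$\pi_\phi$ to $\pi_{\phi'}$ correspond linearly and bijectively to those from
$\pi_{\phi\circ\Psi}$ to $\pi_{\phi'\circ\Psi}$, compatibly with products and
adjoints.
\end{theorem}

\begin{proof}
(1) Let $z\in Z(P)\cap N$ be a nontrivial projection. Since $e$ has central
support $1$ in $P$, the projection $ze_U$ is a nontrivial central projection of
$e_UN^Ue_U$, which is the commutant for $\omega_U$.

\medskip
(2) Fix $U\in\Uu$, put $\alpha=\Ad U|_N$, and let $Q$ be the fixed-point algebra
of $\tilde\alpha$ in $\tilde N$. Choose a projection $q\in\Zz$ with
$\sum_kT^k(q)=1$. Then $y\mapsto yq$ is an isomorphism of $Q$ onto $\tilde Nq$, so
$\tau_1(y)=\tau(yq)$ is a faithful normal semifinite trace on $Q$. It does not
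depend on $q$, because for another choice $q'$ and $y\in Q_+$,
\[
\tau(yq)=\sum_k\tau(yqT^k(q'))=\sum_k\tau(yT^{-k}(q)q')=\tau(yq').
\]
Taking $q'=\kappa_{-s}(q)$ gives $\tau_1\circ\kappa_s=e^{-s}\tau_1$.

For $\lambda\in\TT$, the unitary $v=\sum_k\lambda^{-k}T^k(q)$ satisfies
$T(v)=\lambda v$. So $v^*\kappa_s(v)$ is a cocycle in $Q$. By (CT) it equals
$w\kappa_s(w^*)$ for a unitary $w\in Q$. Then $x=vw$ is fixed by $\kappa$, so it is
a unitary in $N$, and $\alpha(x)=\lambda x$. That is, $x\in I(U,\bar\lambda U)$.

Hence all the representations $\pi_U\circ\gamma_\lambda$ are equivalent to $\pi_U$.
Their direct integral $\Pi$ is therefore a multiple of $\pi_U$
\cite[8.1.7]{dix}. So $\pi_U$ is quasi-equivalent to the factor representation
$\sigma$, and so is each of its nonzero subrepresentations.

\medskip
(3) Take $c$ as in Lemma~\ref{lem:centre}, and put $z_U=U^{-p}c\in N^U$. Then
$xz_U=z_Vx$ for $x\in I(U,V)$, and $z_{\bar\lambda U}=\lambda^pz_U$. For
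$\omega=\omega_U$, let $\mu_\omega$ be the spectral measure of $z_U$ at $\xi$. Its
moments are
\begin{equation}\label{eq:moments}
\int z^j\,d\mu_\omega=\ip{c^j\xi}{t_{jp}\xi}.
\end{equation}
So it depends only on $\omega$, and does so affinely and continuously. Any
probability measure $\mu$ is obtained from the positive definite sequence with
$t_{jp}=\int(\bar zc)^j\,d\mu(z)$ and all other terms zero. If $\rho$ is pure, then
$\Mm$ is generated by $c$, and \eqref{eq:moments} determines $(t_k)$.

The unitary $z_Ue_U$ is central in $e_UN^Ue_U$, and $\xi$ is separating for this
algebra. Hence factorial extensions have point masses. Since intertwiners
intertwine the unitaries $z_U$, extensions with mutually singular measures are
disjoint.

It remains to show that if $\omega_U$ and $\omega_V$ both have measure
$\delta_\lambda$, then the direct sum of their GNS representations is factorial.
Put $f=e_U\oplus e_V$, $W=(U\oplus V)f$ and $N_f=f(N\otimes\Mat_2)f$. Then
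$W^p=\bar\lambda cf$, so $\Ad W$ defines an action of $\ZZ/p\ZZ$ on $N_f$. Its
fixed-point algebra is the commutant in question.

Let $x_0,\dots,x_{p-1}$ be the coefficients of a central element of the crossed
product $N_f\rtimes\ZZ/p\ZZ$. Then $x_kW^k$ commutes with $N_f$ and with $W$. So it
is an element of degree $k$ in the centre $Z(P)f$ of $f(P\otimes\Mat_2)f$. By
Lemma~\ref{lem:centre}, $x_k=0$ for $0<k<p$, and $x_0$ is a scalar. Thus the crossed
product is a factor. The fixed-point algebra is isomorphic to a corner of it, so
it is a factor too.

\medskip
(4) The pure states of the separable algebra $B$ form a $G_\delta$. They are dense
in $E(\rho)$ by Propositions~\ref{prop:onto} and~\ref{prop:generic}.

We construct $\Psi$ first for the CAR algebra $\Cc=\overline{\bigcup_j\Cc_j}$, where
$\Cc_j=\Mat_{2^j}$. Consider the Hilbert $\Cc$-modules $X=\Hh\otimes\Cc$ and
$X_0=\Hh_0\otimes\Cc$. The unitary group of $X$ is Polish in the strict topology.
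Let $\Uu_j$ be the set of unitaries in $P_1\otimes\Cc_j$, and let $\Uu_\infty$ be the
strict closure of the increasing union $\bigcup_j\Uu_j$. On bounded subsets of
$\Bb(\Hh)\otimes\Cc_j$, strong convergence implies pointwise convergence on $X$.

Each $U\in\Uu_\infty$ has degree $1$ and commutes with $\Pi(B)\otimes1$. The formula
$\pi_U(b)=U^{-k}(\Pi(b)\otimes1)$, for $b\in B_k$, defines a representation of $B$ on
$X_0$. It is contractive by Proposition~\ref{prop:reps} when $U\in\Uu_j$, and in
general by taking limits. The maps $U\mapsto\pi_U(b)\zeta$ are continuous. Let
$\Psi_U(b)\in\Cc$ be the matrix coefficient of $\pi_U(b)$ at $\xi\otimes1$. Then
$\Psi_U$ is unital and completely positive, and $\Psi_U(a)=\rho(a)1$ for $a\in A$.

Let $\mathbb K$ denote the compact operators on $\Hh_0$. Choose a sequence $(y_i)$ in
$\bigcup_j\mathbb K\otimes\Cc_j$ which is dense in the self-adjoint unit ball of
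$\mathbb K\otimes\Cc$, and a dense sequence $(\zeta_m)$ in $X_0$. Let $O_{i,l}$ be the
open set of $U\in\Uu_\infty$ for which some self-adjoint contraction $b\in B$
satisfies
\[
\norm{(\pi_U(b)-y_i)\zeta_m}<1/l\qquad\text{for }m\le l.
\]
Suppose $y_i\in\mathbb K\otimes\Cc_j$. By Kaplansky's density theorem, $O_{i,l}$
contains every $U\in\Uu_j$ for which $\pi_U$ is irreducible on
$\Hh_0\otimes\CC^{2^j}$. Such $U$ are dense in $\Uu_j$: transport
Proposition~\ref{prop:generic} by a unitary $\Hh\to\Hh\otimes\CC^{2^j}$ over $N$.
Hence $O_{i,l}$ is dense in $\Uu_\infty$.

Choose $U_1\in\Uu$ with $\omega_{U_1}\in O$. Since
$\Psi_{U_1\otimes1}=\omega_{U_1}(\cdot)1$, all $U$ near $U_1\otimes1$ have
$\phi\circ\Psi_U\in O$ for every state $\phi$ of $\Cc$. By Baire's theorem one such
$U$ lies in all the $O_{i,l}$. Put $\Psi=\Psi_U$. Every element of
$\mathbb K\otimes\Cc$ is then a pointwise limit on $X_0$ of a bounded sequence in
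$\pi_U(B)$. In particular $\Psi(B)$ is dense in $\Cc$.

For a representation $\pi$ of $\Cc$ on $\Ll$, let $\pi^\sharp$ be the representation
of $B$ on $X_0\otimes_\pi\Ll=\Hh_0\otimes\Ll$ induced by $\pi_U$. It commutes with
$1\otimes\pi(\Cc)'$, and its strong closure contains $\mathbb K\otimes\pi(\Cc)$.
Therefore
\begin{equation}\label{eq:full}
\pi^\sharp(B)'=1\otimes\pi(\Cc)' .
\end{equation}
Let $\phi$ be a state of $\Cc$, with cyclic vector $\xi_\phi$. By \eqref{eq:full} the
vector $\xi\otimes\xi_\phi$ is cyclic for $\pi_\phi^\sharp$, and it implements
$\phi\circ\Psi$. So $\pi_\phi^\sharp$ is the GNS representation of $\phi\circ\Psi$, and
\eqref{eq:full} applied to $\pi_\phi\oplus\pi_{\phi'}$ gives (b).

The map $\phi\mapsto\phi\circ\Psi$ is continuous, affine and injective. A positive
functional dominated by $\phi\circ\Psi$ is given by a positive element of
$1\otimes\pi_\phi(\Cc)'$, so it has the form $\phi'\circ\Psi$ with $\phi'$ positive.
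Hence the range is a closed face, and (a) holds.

Now let $D$ be any separable unital nuclear $C^*$-algebra. By Kirchberg's theorem
\cite{kir}, there are a closed left ideal $J\subset\Cc$ and a unital complete
isometry of $\Cc/(J+J^*)$ onto $D$. Let $\Theta:\Cc\to D$ be the resulting map, and
write $J^{**}=\Cc^{**}(1-q)$ with $q$ a projection. The bidual of the quotient is
$q\Cc^{**}q$. So $\Theta^{**}$ is compression by $q$, followed by a unital complete
isometry of $q\Cc^{**}q$ onto $D^{**}$, and the latter is a $*$-isomorphism.

Thus $\phi\mapsto\phi\circ\Theta$ is an affine homeomorphism of the state space of $D$
onto the closed face of states of $\Cc$ supported by $q$. The GNS space of
$\phi\circ\Theta$ is generated by the range of $q$, and on that range $q\Cc^{**}q$ acts
by $\pi_\phi$. Restriction to the range of $q$ therefore identifies the intertwiner
spaces. Hence $\Theta\circ\Psi$ satisfies (a) and (b).
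\end{proof}

\begin{cor}\label{cor:pure}
A state $\rho$ of $A$ has a pure extension if and only if either it is recurrent, or
it is indecomposable and is a finite or countable convex combination of mutually
inequivalent pure states.
\end{cor}

\begin{proof}
The last condition says that $eNe\cong\pi_\rho(A)'$ is atomic and abelian. Suppose it
holds and $\rho$ is indecomposable. Then $N=\ell^\infty(Y)\ovt\Bb(\ell^2)$, where
$\theta$ is transitive on $Y$, and $e$ is majorized by a projection $f$ of rank one in
each summand. Since $\theta(f)$ is another such projection, some $U\in\Uu$ commutes
with $f$. Then $fN^Uf=\CC f$, so $\omega_U$ is pure. Recurrent states have pure
extensions by Theorem~\ref{thm:main}(4).

Conversely, suppose $\omega_U$ is pure and $\rho$ is not recurrent. Then $\rho$ is
indecomposable, and $\Ad U$ is ergodic on $e_UNe_U$. It suffices to show that this
algebra is atomic and abelian. If $\rho$ is circular, then $\Ad U$ has finite order on
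it, by Theorem~\ref{thm:main}(3). So it is generated by a single eigenunitary and is
finite dimensional.

If $\rho$ is transient, then $P$ is a type I factor by Theorem~\ref{thm:main}(2). Its
circle action is inner, so $N$ is a direct sum of type I factors. The automorphism
$\Ad U$ permutes these in one cycle, which is infinite because no nonzero power of
$\theta$ is inner. The fixed-point algebra in $e_UNe_U$ is then isomorphic to each
summand of $e_UNe_U$, so all the summands are $\CC$.
\end{proof}

\begin{cor}\label{cor:injective}
If $\rho$ is recurrent, every injective von Neumann algebra with separable predual is
isomorphic to $\pi_\omega(B)'$ for some $\omega\in E(\rho)$. If $B$ is nuclear, no other
algebra occurs, and Theorem~\ref{thm:main}\textup{(4)} fails for every non-nuclear $D$.
\end{cor}

\begin{proof}
We use the standard facts on injectivity in \cite[Chapters XV and XVI]{tak}. Put the
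given algebra in standard form. Its commutant is injective, so it is generated by a
separable unital AF algebra $D$. Apply Theorem~\ref{thm:main}(4) to $D$ and the state
defined by a cyclic vector. If $B$ is nuclear, all its GNS commutants are injective.
Property (b) then forces the same for $D$, so $D^{**}$ is injective and $D$ is nuclear.
\end{proof}

The next corollary shows that the simplex found in \cite{fl} is peculiar to pure states.

\begin{cor}
Suppose $\rho$ is indecomposable and has more than one extension. Then $E(\rho)$ is a
Choquet simplex if and only if $\rho$ is pure.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:param} there is a nonzero homogeneous $x\in\Mm$ of nonzero degree.
If $\rho$ is pure, it is therefore circular, and Theorem~\ref{thm:main}(3) applies.

Otherwise take a nontrivial projection $f\in\Mm_0$. We claim that $f\Mm_k(1-f)\ne0$ for
some $k\ne0$. If not, $f$ commutes with $\Mm_k$ for all $k\ne0$, and each
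$a\in f\Mm_0(1-f)$ satisfies $a\Mm_k\subset f\Mm_k(1-f)=0$ for these $k$. It follows that
$a\Mm x=0$. The central support of $x$ has degree $0$, so it is $1$, and $a=0$. Thus $f$
is central, contrary to indecomposability.

Polar decomposition now gives a nonzero partial isometry $v$ of nonzero degree with
$v^2=0$. Put $s_1=v+v^*$ and $s_2=i(v-v^*)$. The four positive operators $1\pm s_1$ and
$1\pm s_2$ are the Radon--Nikodym derivatives, with respect to $\rho\circ\Phi$, of
extensions of $\rho$. If $E(\rho)$ were a simplex, the Riesz decomposition property would
give four positive elements of $\Mm$ with sum $2$, each dominated by one of $1\pm s_1$ and
by one of $1\pm s_2$. But the kernels of any such pair span the range of $v^*v+vv^*$. So
all four elements would vanish on that range, which is absurd.
\end{proof}

\section{Endomorphisms of $\bh$.}\label{sec:endo}

We return to $B=\On$, with $n$ finite. The endomorphism $\Ad\pi$ is ergodic exactly when
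$\pi$ is irreducible. Two endomorphisms $\Ad\pi$ and $\Ad\pi'$ are conjugate exactly when
$\pi'$ is equivalent to $\pi\circ\gamma_W$ for some $W\in U(n)$, where $\gamma_W$ is the
quasi-free automorphism \cite[Propositions~2.4 and 3.1]{laca1}.

The endomorphisms obtained from a pure state of $\F$ have abelian fixed-point algebras
\cite[\S4]{fl}. By Corollary~\ref{cor:injective}, those obtained from a single recurrent
state have every injective fixed-point algebra with separable predual. There is a similar
contrast for ergodic endomorphisms. The first half of the next theorem is due to Fowler
and Laca.

\begin{theorem}
Let $n<\infty$, and let $\pi$ be an irreducible representation of $\On$. Consider the
endomorphisms $\Ad\pi'$ for which $\pi'$ is irreducible and $\pi'|_{\F}$ is
quasi-equivalent to $\pi|_{\F}$. If the tail algebra of $\Ad\pi$ has a minimal projection,
they are all conjugate. If it does not, they fall into uncountably many conjugacy classes.
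\end{theorem}

\begin{proof}
In the first case $\pi$ and $\pi'$ are the GNS representations of pure extensions of one
pure state of $\F$, and \cite[Corollary~4.4]{fl} applies.

In the second case let $\rho$ be the restriction to $\F$ of a vector state of $\pi$. The
algebra $\pi_\rho(\F)'$ is a corner of the tail algebra, so it has no minimal projection.
By Corollary~\ref{cor:pure}, $\rho$ is recurrent. For any $\omega\in E(\rho)$, the GNS
space of $\omega$ is spanned by the $\F$-invariant subspaces
$\overline{\pi_\omega(B_k)\xi_\omega}\cong\Kk_k$. So all the representations
$\pi_\omega|_{\F}$ are quasi-equivalent. The pure extensions are comeagre in $E(\rho)$, so
it suffices to show that each conjugacy class comes from a meagre set of them.

Fix a pure $\omega\in E(\rho)$ and a dense sequence $(u_j)$ of unitaries in $\On$. By
Kadison's transitivity theorem, any pure extension giving an endomorphism conjugate to
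$\Ad\pi_\omega$ lies in one of the sets
\[
F_j=\{\omega'\in E(\rho):\norm{\omega'-\omega\circ\gamma_W\circ\Ad u_j}\le\tfrac12
\text{ for some }W\in U(n)\}.
\]
These are closed, since $U(n)$ is compact. By Theorem~\ref{thm:main}(4) with $D=\CC^2$,
every nonempty open subset of $E(\rho)$ contains the midpoint of two inequivalent pure
states. Such a midpoint has distance at least $1$ from every pure state. Hence $F_j$ has
empty interior.
\end{proof}

\section{Examples.}\label{sec:examples}

\subsection*{A. Product states.}
Let $n<\infty$, and let $\rho=\phi\otimes\phi\otimes\cdots$ on $\F=\bigotimes\Mat_n$. After
a quasi-free automorphism we may assume that $\phi$ has diagonal density, with nonzero
eigenvalues $\lambda_1,\dots,\lambda_r$. The case $r=1$ is that of a pure state of period
$1$.

\begin{prop}
Suppose $r\ge2$. If $\lambda_1=\dots=\lambda_r$, then $\rho$ is transient and has no pure
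extension. Otherwise $\rho$ is recurrent.
\end{prop}

\begin{proof}
The state $\rho$ is factorial, hence indecomposable. Its gauge-invariant extension
$\bar\rho$ satisfies $\bar\rho(v_ayv_b^*)=\delta_{ab}\lambda_a\bar\rho(y)$ for $a,b\le r$.
So the formula
\[
w_a\sigma(y)\xi=\lambda_a^{-1/2}\sigma(yv_a^*)\xi,\qquad a\le r,
\]
defines isometries $w_a\in\Mm_{-1}$ with orthogonal ranges. The sum of the ranges contains
$\sum_{a\le r}\sigma(v_av_a^*)\xi=\xi$, so $\sum_aw_aw_a^*=e$. The partial isometries
$w_aS\in N$ show that $e$ is a sum of $r$ projections equivalent to $\theta^{-1}(e)$. In
particular the central support of $e$ in $N$ is $\theta$-invariant, so it is $1$, and $N$
is a factor.

Suppose $c\in Z(\Mm)$ is a unitary of degree $p\ge1$. Let $f_j\in\F$ be the matrix unit
$e_{11}$ in the $j$th tensor factor. If $b$ is a finite linear combination of monomials
$v_sv_t^*$ of degree $p$, then $bf_j=f_{j+p}b$ for large $j$. Since $f_j$ is in the
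centralizer of $\bar\rho$, we have
$\norm{(c-\sigma(b))\sigma(f_j)\xi}\le\norm{(c-\sigma(b))\xi}$, and the right side can be
made arbitrarily small. Hence
\[
\norm{\sigma(f_{j+p}-f_j)\xi}=\norm{\sigma(f_{j+p})c\xi-c\sigma(f_j)\xi}\to0 .
\]
But the square of the left side is $2\lambda_1(1-\lambda_1)>0$. So $\rho$ is not circular.

If the $\lambda_a$ are equal, then $eNe$ is a II$_1$ factor and $\theta$ scales the trace
of $N$ by $r$. So $T$ is a nonzero translation of $\RR$, which is dissipative, and
Corollary~\ref{cor:pure} excludes pure extensions. Otherwise $N$ is of type III$_\lambda$
with $0<\lambda\le1$ \cite{aw}. Then $\Zz$ is either $\CC$, or $L^\infty$ of a circle on
which $T$ is a rotation. In both cases $T$ is conservative.
\end{proof}

Thus all extensions of the trace of $\F$ are quasi-equivalent. By contrast, each faithful
nontracial state $\phi\otimes\phi\otimes\cdots$ gives uncountably many non-conjugate ergodic
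endomorphisms, all with type III tail algebra.

\subsection*{B. Crossed products.}
The simplest case in which $N$ has diffuse centre explains our terminology. Let $g$ be a
homeomorphism of a compact metric space $Y$, and let $B=C(Y)\rtimes_g\ZZ$ with the dual
action. A state $\rho$ of $C(Y)$ is a probability measure. Put
$m=\sum_k2^{-\abs k}g_*^k\rho$. Then $N=L^\infty(Y,m)\ovt\Bb(\ell^2)$, and $T$ is the
Maharam extension of $g$ or of its inverse.

So $\rho$ is indecomposable exactly when $m$ is ergodic. It is then circular if $m$ is
carried by a finite orbit, and transient if $m$ is carried by an infinite orbit. If $m$ is
nonatomic, then $g$ is conservative, and so is its Maharam extension \cite{aar}; hence
$\rho$ is recurrent.

\end{document}
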